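\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{coro}[theor]{Corollary}
\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{\bf The foliated Liouville problem for holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact complex manifold carry a holomorphic foliation, and consider a continuous function that is holomorphic along the leaves. Must it be constant along them? We prove that it must for every holomorphic foliated bundle with K\"ahler total space. The same holds for every foliated bundle over a compact K\"ahler manifold whose monodromy extends to an action of a connected complex Lie group. In general the answer is no. We construct an ergodic, nonsingular holomorphic foliation by curves on a compact complex manifold, and a real analytic leafwise holomorphic function that is nonconstant on almost every leaf. The construction exhibits certain real algebraic actions as factors of holomorphic actions on compact complex manifolds. We also give a topological counterexample in real codimension two, the lowest possible.
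\end{abstract}

\section{Introduction}
Let $(M,\F)$ be a compact foliated space whose leaves are complex manifolds. A function on $M$ is {\em leafwise holomorphic} if it is continuous and its restriction to every leaf is holomorphic. Following Feres and Zeghib \cite{FZ2}, we call $(M,\F)$ {\em holomorphically simple} if each such function is constant on each leaf. (The term used in \cite{FZ1} is {\em plain}.) To decide which foliations have this property is the holomorphic form of their foliated Liouville problem.

For a minimal foliation the maximum principle gives the answer. In general it does not, since a leaf may carry many bounded holomorphic functions and may accumulate on many minimal sets. Feres and Zeghib \cite{FZ1} proved simplicity in real codimension one, and whenever each leaf closure contains at most countably many minimal sets. For bundles with fiber $\C P^n$ over a Riemann surface they proved it for a Zariski dense set of monodromy representations. They also found a real analytic foliation of codimension three that is not simple. In \cite{FZ2} they asked whether recurrence or ergodicity could exclude such examples. They showed that it cannot for harmonic functions, but their ergodic example is holomorphically simple. Later work, notably \cite{DK,FFP}, has dealt mainly with the harmonic problem.

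The counterexample of \cite{FZ1} has odd codimension, so it is not a holomorphic foliation. This leaves the case in which the problem is most natural, that of a holomorphic foliation of a compact complex manifold. To our knowledge, neither a general proof nor a counterexample was known there. A leafwise holomorphic function is only continuous across the leaves, so the classical Liouville theorem on $M$ does not apply to it.

We show that for foliated bundles the answer depends on the K\"ahler condition. {\em Every holomorphic foliated bundle with K\"ahler total space is holomorphically simple} (Corollary \ref{kahler}). This includes all flat projective bundles over compact K\"ahler manifolds, whatever the monodromy. It follows from a theorem about arbitrary continuous actions of connected complex Lie groups (Theorem \ref{simple}). On the other hand, {\em there is a holomorphic foliated bundle over a compact Riemann surface that is ergodic and not holomorphically simple}, and the function can be taken real analytic (Theorem \ref{main}). So the Liouville property fails for holomorphic foliations, and ergodicity does not restore it.

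The positive result rests on one observation. The complex directions in the fiber along which a leafwise holomorphic function is constant depend both holomorphically and antiholomorphically on the base point, and hence do not depend on it. The proof is then completed by an extremal argument adapted from Lin's work on nilpotent coverings \cite{Lin}.

The same result shows that a counterexample over a curve needs a fiber with infinitely many components in its automorphism group. We obtain such fibers by extending the arithmetic construction of Inoue \cite{Inoue} and Oeljeklaus--Toma \cite{OT}. We replace the half-plane in that construction by a tube over a nonconvex open set, and add a unipotent group. The resulting compact complex manifolds fiber equivariantly over real algebraic manifolds, one of which maps onto the example of \cite{FZ1}.

We do not decide the case of holomorphic foliations of K\"ahler manifolds that are not foliated bundles.

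Section 2 fixes notation and recalls the example of \cite{FZ1}. Section 3 proves the positive results. Section 4 constructs the holomorphic models of real actions and obtains a first counterexample. Section 5 makes the counterexample ergodic. It ends with a topological example in real codimension two, which shows that the codimension one theorem of \cite{FZ1} is sharp.

\section{Notations and general facts}
We write $\D$ for the unit disc and $\HH$ for the upper half-plane.

Let a group $\Gamma$ act holomorphically, freely and properly discontinuously on a connected complex manifold $\Sh$, with compact quotient $S$. An action $\rho$ of $\Gamma$ on a compact metrizable space $X$ determines the {\em foliated bundle} $(M_\rho,\F_\rho)$ over $S$. Here $M_\rho=\Gamma\backslash(\Sh\times X)$, and the leaves are the images of the sets $\Sh\times\{x\}$. A leafwise holomorphic function is the same thing as a continuous function $f$ on $\Sh\times X$, holomorphic in the first variable, such that
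\begin{equation}\label{equiv}
f(\gamma z,\rho(\gamma)x)=f(z,x).
\end{equation}
Such an $f$ is bounded. It is leafwise constant exactly when it does not depend on $z$. To prove simplicity we may therefore replace $\Gamma$ by a subgroup of finite index.

If $X$ is a connected complex manifold and $\Gamma$ acts holomorphically, then $M_\rho$ is a compact complex manifold and $\F_\rho$ is a nonsingular holomorphic foliation. We then speak of a {\em holomorphic foliated bundle}. Ergodicity always refers to the Lebesgue measure class. The foliation is ergodic if and only if the action on $X$ is.

In real coordinates, the fiber of the example of \cite{FZ1} is the quadric
\[
\mathcal{C}=\{[a,b,t]\in\R P^4:\ a,b\in\R^2,\ \det(a,b)=t^2\},
\]
on which $SL(2,\R)$ acts through $a$ and $b$. For $z\in\HH$ put $p=a_1-a_2z$ and $q=b_1-b_2z$, and let
\[
\Phi(z,[a,b,t])=\frac{p-iq}{p+iq}.
\]
We have $(p,q)\neq0$ and $|p+iq|^2-|p-iq|^2=4t^2\operatorname{Im}z$. So $\Phi$ is real analytic on $\HH\times\mathcal C$, holomorphic in $z$, and takes values in $\overline\D$. It is invariant under the diagonal action of $SL(2,\R)$, which divides $p$ and $q$ by a common factor. If $t\neq0$, then $z\mapsto\Phi$ is a biholomorphism from $\HH$ to $\D$. If $t=0$, it is a constant of modulus one.

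Finally, let $K$ be a number field with ring of integers $\OO$. Suppose it has $r_1\geq1$ real embeddings $\sigma_1,\dots,\sigma_{r_1}$ and $r_2\geq1$ pairs of nonreal ones. Then $\OO$ is a lattice in $K_\infty=\R^{r_1}\times\C^{r_2}$, and its projection to the product of all the factors but one is dense. By Dirichlet's theorem $\OO^*$ has rank $r_1+r_2-1$. Since $r_2\ge1$, that theorem also gives a group $\Lambda$ of totally positive units which $(\sigma_1,\dots,\sigma_{r_1})$ maps isomorphically onto a lattice in $(\R_+)^{r_1}$.

\section{Holomorphically simple foliations}
\begin{theor}\label{simple}
Let $S$ be a compact K\"ahler manifold. Let $H$ be a connected complex Lie group acting continuously on a compact metrizable space $X$, and let $\rho:\Gamma\to H$ be any homomorphism. Then $(M_\rho,\F_\rho)$ is holomorphically simple.
\end{theor}

\begin{coro}\label{kahler}
A holomorphic foliated bundle is holomorphically simple if its total space is K\"ahler. It is also holomorphically simple if its base is K\"ahler and a subgroup of finite index in $\Gamma$ acts through the identity component $\Aut^0(X)$.
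\end{coro}
\begin{pf}
The group $\Aut^0(X)$ is a complex Lie group \cite{BM}, so the second statement follows from the theorem. Now let $\omega$ be a K\"ahler form on $M_\rho$. The fiber integral of $\omega^{\dim X+1}$ is a K\"ahler form on $S$. The restrictions of $\omega$ to the fibers $\{z\}\times X$ are cohomologous, so they define a $\Gamma$-invariant K\"ahler class on $X$. By the theorem of Fujiki and Lieberman \cite{Fujiki,Lieberman}, $\Aut^0(X)$ has finite index in the stabilizer of a K\"ahler class.
\end{pf}

For the proof of the theorem, fix a leafwise holomorphic function $f$. We first adapt the group to $\Gamma$. Let $\h$ be the Lie algebra of $H$, and let $\mathbf A$ be the complex Zariski closure of $\Ad\rho(\Gamma)$ in $GL(\h)$, with Lie algebra $\mathfrak a$. After passing to a subgroup of finite index, $\mathbf A$ is connected. Let $H_1$ be the identity component of $\Ad^{-1}(\mathbf A)$. It is normalized by $\rho(\Gamma)$, and its Lie algebra is $\h_1=\{y\in\h:\ad y\in\mathfrak a\}$. It has two properties.
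\begin{enumerate}
\item[(i)] Every complex subspace of $\h_1$ invariant under $\Ad\rho(\Gamma)$ is an ideal of $\h_1$.
\item[(ii)] $\rho([\Gamma,\Gamma])\subset H_1Z$, where $Z$ is the center of $H$.
\end{enumerate}
Property (i) holds because such a subspace is invariant under $\mathbf A$. For (ii), recall Chevalley's theorem that a linear Lie algebra and its algebraic hull have the same derived algebra \cite[\S7]{Borel}. As $\mathfrak a$ lies in the hull of $\ad\h$, we get $[\mathfrak a,\mathfrak a]\subset\mathfrak a\cap\ad\h=\ad\h_1$. Hence $[\mathbf A,\mathbf A]\subset\Ad H_1$, and (ii) follows since $Z=\ker\Ad$.

\subsection{Directions of invariance}
For $z\in\Sh$ define
\[
\kk_z=\{y\in\h_1:\ f(z,\exp(ty)x)=f(z,x)\text{ for all }t\in\C,\ x\in X\}.
\]
To linearize this condition we use the functions
\[
u(z,h)=\int_{H_1}f(z,hgx)\,\eta(g)\,dg=\int_{H_1}f(z,gx)\,\eta(h^{-1}g)\,dg,\qquad h\in H_1,
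\]
where $x\in X$, $\eta\in C_c^\infty(H_1)$, and $dg$ is a left Haar measure. Each $u$ is bounded, holomorphic in $z$ and smooth in $h$. Its derivatives in $h$ are bounded uniformly in $z$ when $h$ stays in a compact set. The family of all the $u$ is stable under right translations in $h$.

Split the differential of $u(z,\cdot)$ at the identity as $u'(z)+u''(z)$, where $u'(z):\h_1\to\C$ is linear and $u''(z)$ is antilinear. Both are bounded holomorphic functions of $z$.

\begin{lem}\label{ideal}
There is a $\Gamma$-invariant complex ideal $\kk\subset\h_1$ which is contained in every $\kk_z$, and which equals $\kk_z=\bigcap_u\ker u'(z)$ for some $z$.
\end{lem}
\begin{pf}
We claim that
\[
\kk_z=\bigcap_u\ker u'(z)=\bigcap_u\ker u''(z).
\]
Clearly $\kk_z$ lies in both intersections. Suppose $u'(z)y=0$ for all $u$. Applying this to right translates, we see that each function $t\mapsto u(z,\exp ty)$ is antiholomorphic on $\C$. It is bounded, hence constant. Letting $\eta$ tend to the Dirac mass at the identity gives $y\in\kk_z$. The argument for $u''$ is the same.

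Choose $z_0$ where the codimension $m$ of $\kk_z$ is maximal. Near $z_0$, the space $\kk_z$ is the common kernel of $m$ independent forms $u'(z)$, so it varies holomorphically in the Grassmannian. It is also the common kernel of $m$ independent linear forms $\overline{u''(z)}$, so it varies antiholomorphically. Thus it equals a fixed subspace $\kk$ near $z_0$.

By analytic continuation every $u'(z)$ vanishes on $\kk$, so $\kk=\bigcap_z\kk_z$. By (\ref{equiv}) we have $\kk_{\gamma z}=\Ad\rho(\gamma)\,\kk_z$. Hence $\kk$ is $\Gamma$-invariant, and it is an ideal by (i).
\end{pf}

Let $N$ be the normal subgroup of $H_1$ generated by $\exp\kk$. Then $f(z,\cdot)$ is $N$-invariant for every $z$. Since $\kk$ is an ideal, $\exp(y+\kappa)\in N\exp y$ for all $y\in\h_1$ and $\kappa\in\kk$. Let $A(\gamma)$ be the map induced by $\Ad\rho(\gamma)$ on $\h_1/\kk$.

\begin{lem}\label{bounded}
The group $A(\Gamma)$ is bounded.
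\end{lem}
\begin{pf}
We may assume $m=\dim\h_1/\kk>0$. Choose $u_1,\dots,u_m$ such that the forms $u_i'(z)$ on $\h_1/\kk$ are independent at some point. Their determinant $J(z)$ in a fixed basis is a bounded holomorphic function on $\Sh$, not identically zero. We first show that
\begin{equation}\label{decay}
J(\gamma_nz_n)\to0\quad\text{if $\|A(\gamma_n)\|\to\infty$ and $z_n$ stays in a compact set.}
\end{equation}
There are unit vectors $y_n$ in a fixed complement of $\kk$ such that $\Ad\rho(\gamma_n)^{-1}y_n\in y_n'+\kk$ with $y_n'\to0$. Then
\[
f(\gamma_nz_n,\exp(ty_n)x)=f(z_n,\exp(ty_n')\rho(\gamma_n)^{-1}x).
\]
By uniform continuity, this differs from $f(\gamma_nz_n,x)$ by an amount that tends to zero uniformly for $x\in X$ and $|t|\leq1$. So the functions $t\mapsto u_i(\gamma_nz_n,\exp ty_n)$ have oscillation tending to zero on $|t|\leq1$. Their second derivatives are uniformly bounded, so their first derivatives at $0$ tend to zero. Thus $u_i'(\gamma_nz_n)y_n\to0$ for each $i$, which proves (\ref{decay}).

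Next we show that the homomorphism $\chi=\log|\det A|$ vanishes. Suppose it does not. By Hodge theory there is a harmonic function $v$ on $\Sh$ with $v(\gamma z)=v(z)+\chi(\gamma)$. Given $\delta>0$, (\ref{decay}) provides $R$ such that $|J|^2\leq\delta$ wherever $v\geq R-1$. For $\epsilon>0$ let $c$ be the supremum of $|J|^2+\epsilon v$ on $\{v\leq R\}$.

Take a maximizing sequence $\gamma_nz_n$ with $z_n\to z_\infty$. The function $v$ is bounded along it. After extraction, $v\circ\gamma_n$ converges to $v_\infty=v+\mathrm{const}$, and $J\circ\gamma_n$ converges locally uniformly to some $J_\infty$. The function $|J_\infty|^2+\epsilon v_\infty$ is subharmonic because the metric is K\"ahler. It is at most $c$ on $\{v_\infty<R\}$, and it equals $c$ at $z_\infty$, where $v_\infty\leq R$. By the maximum principle it also equals $c$ at a point where $v_\infty=R$. Hence $c\leq\delta+\epsilon R$. Letting $\epsilon\to0$ gives $|J|^2\leq\delta$ everywhere. As $\delta$ is arbitrary, this contradicts $J\not\equiv0$.

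Now take a sequence $\gamma_nz_n$, with $z_n$ convergent, along which $|J|$ tends to its supremum. After extraction, $J\circ\gamma_n$ converges to a holomorphic function whose modulus attains its maximum, that is, to a constant of modulus $\sup|J|$. Fix $z_0$ and let
\[
E=\{\gamma\in\Gamma:\ |J(\gamma z_0)|\geq\tfrac12\sup|J|\}.
\]
For each $\gamma\in\Gamma$, both $\gamma_n$ and $\gamma_n\gamma$ lie in $E$ when $n$ is large. The set $A(E)$ is bounded by (\ref{decay}), and so is $A(E)^{-1}$ because $|\det A|=1$. The lemma follows, since $A(\Gamma)\subset A(E)^{-1}A(E)$.
\end{pf}

\subsection{Bounded conjugacy classes}
The next lemma is a variant of the argument by which Lin \cite{Lin} shows that central deck transformations fix bounded holomorphic functions.

\begin{lem}\label{lin}
Let $\gamma_0\in\Gamma$. Suppose there is a compact set $Q\subset H$ such that, for each conjugate $\delta$ of $\gamma_0$, some $g\in Q$ satisfies $f(\delta z,x)=f(z,gx)$ for all $z,x$. Then $f(\gamma_0z,x)=f(z,x)$ for all $z,x$.
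\end{lem}
\begin{pf}
Let $c=\sup|f(\gamma_0z,x)-f(z,x)|$. Choose a maximizing sequence of the form $(\gamma_nz_n,\rho(\gamma_n)x_n)$, with $z_n\to z_\infty$ and $x_n\to x_\infty$. Put $\delta_n=\gamma_n^{-1}\gamma_0\gamma_n$, and let $g_n\in Q$ correspond to $\delta_n$. We may assume $g_n\to g$.

By (\ref{equiv}), $|f(z,g_nx)-f(z,x)|\leq c$ everywhere, and its value at $(z_n,x_n)$ tends to $c$. So the holomorphic function $f(z,gx_\infty)-f(z,x_\infty)$ attains its maximal modulus $c$ at $z_\infty$. It is therefore a constant $c'$ with $|c'|=c$. Consequently
\[
f(\delta_nz,x_\infty)\to f(z,x_\infty)+c'\qquad\text{for every }z\in\Sh.
\]
The closure of $f(\Sh,x_\infty)$ is thus stable under adding $c'$. It is bounded, so $c'=0$.
\end{pf}

{\it Proof of Theorem \ref{simple}.} Let $\gamma_0\in[\Gamma,\Gamma]$. By (ii) we can write $\rho(\gamma_0)^{-1}=\exp(y_1)\cdots\exp(y_r)\,\zeta$ with $y_i\in\h_1$ and $\zeta\in Z$. By Lemma \ref{bounded}, the vectors $\Ad\rho(\gamma)y_i$ are bounded modulo $\kk$ as $\gamma$ ranges over $\Gamma$. So there is a compact set $Q\subset H$ with $\rho(\delta)^{-1}\in NQ$ for all conjugates $\delta$ of $\gamma_0$. Since $f(\delta z,x)=f(z,\rho(\delta)^{-1}x)$ and $f$ is $N$-invariant, Lemma \ref{lin} applies. Thus each $f(\cdot,x)$ is invariant under $[\Gamma,\Gamma]$.

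Now let $\gamma_0\in\Gamma$ be arbitrary. Its conjugates lie in $[\Gamma,\Gamma]\gamma_0$, so Lemma \ref{lin} applies with $Q=\{\rho(\gamma_0)^{-1}\}$. Hence $f(\cdot,x)$ descends to the compact manifold $S$, and is constant. \hfill$\square$\\

Two examples show the limits of the theorem. First, it has no harmonic counterpart. Let a torsion-free cocompact lattice in $SL(2,\R)$ act by left multiplication on the projective space of complex $2\times2$ matrices $B$. Let $B^*$ be the adjugate of $B$, let $\nu_z$ be harmonic measure on $\R P^1$, and let $\varphi\in C(\C P^1)$. Then $\int\varphi(B^*\xi)\,d\nu_z(\xi)$ is continuous and leafwise harmonic. It is not leafwise constant unless $\varphi$ is constant.

Second, the base must be assumed K\"ahler. Let $S=\Gamma\backslash(\HH\times\C)$ be an Inoue surface \cite{Inoue}, so that $\Gamma$ acts on $z\in\HH$ by real affine maps. The complex affine group acts on the space of rays in $\C\times\C\times[0,\infty)$ by $(x,a,w)\mapsto(\lambda x+bw,\lambda a,w)$. The function
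\[
\frac{\max(|a|-|\operatorname{Im}x|,\,0)}{wz-\operatorname{Re}x+i|a|},
\]
taken to be zero where the numerator vanishes, is leafwise holomorphic and not leafwise constant.

\section{Holomorphic models for real actions}
\subsection{Linear quotients}
Let $W=\Q^n$, and let $U,T,G\subset GL(W)$ be algebraic groups over $\Q$. Assume that $U$ is unipotent, that $T\cong\mathbb G_m^d$ consists of diagonal matrices and normalizes $U$, and that $G$ commutes with both. Write $T^+=(\R_+)^d$. Let $\Omega\subset W(\R)$ be an open set invariant under the real points of the three groups. Suppose that $U(\R)\rtimes T^+$ acts freely and properly on $\Omega$, with compact quotient $Y$. We then call $Y$ a {\em linear quotient}. It is a closed real analytic manifold on which $T(\R)\times G(\R)$ acts.

Spheres are linear quotients for $G=GL(n)$. So is a finite cover of the real flag manifold: take $\Omega=GL(n,\R)$, with the triangular group acting on the right.

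\begin{theor}\label{transfer}
Let $Y$ be a linear quotient, and let $K$ be a number field with $r_1,r_2\geq1$. There is a compact complex manifold $X$ of dimension
\[
r_1\dim W+r_2(\dim W+\dim U),
\]
with a holomorphic action of $T(\OO)\times G(\OO)$, and a real analytic surjective submersion $\pi:X\to Y$ such that $\pi(gx)=\sigma_1(g)\pi(x)$. If $\Omega$ is connected, so is $X$.
\end{theor}
\begin{pf}
Form the unipotent group $R=W\rtimes U$ and the group $P=R\rtimes(T\times G)$. The group $P(\R)$ acts by complex affine maps on the tube
\[
\mathcal T=W(\R)+i\Omega\subset W(\C),
\]
with $W(\R)$ acting by translations and the other factors linearly. The group $P(\C)$ acts holomorphically on $R(\C)$, with $R(\C)$ acting by left translations and $T(\C)\times G(\C)$ by conjugation. Therefore $P(K_\infty)=P(\R)^{r_1}\times P(\C)^{r_2}$ acts holomorphically on
\[
\widetilde X=\mathcal T^{r_1}\times R(\C)^{r_2}.
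\]
Let $\Lambda$ be the group of units chosen in Section 2, and put $\Delta=R(\OO)\rtimes\Lambda^d$, where $\Lambda^d\subset T(\OO)$.

Taking imaginary parts in the factors $\mathcal T$ gives a map from $\widetilde X$ to $\Sigma=(\Omega/U(\R))^{r_1}$. Since $U(\R)$ acts freely and properly on $\Omega$, this map is a principal bundle with group $R(K_\infty)$. As $R$ is unipotent, $R(\OO)$ is a cocompact lattice in $R(K_\infty)$ \cite[Chapter II]{Rag}. So $R(\OO)\backslash\widetilde X$ is a complex manifold which fibers over $\Sigma$ with compact fibers.

In turn, $\Sigma\to Y^{r_1}$ is a principal bundle with group $(T^+)^{r_1}$, in which $\Lambda^d$ is a cocompact lattice. Thus $\Lambda^d$ acts freely, properly discontinuously and cocompactly on $\Sigma$, and hence also on $R(\OO)\backslash\widetilde X$. It follows that $X=\Delta\backslash\widetilde X$ is a compact complex manifold fibering over $Y^{r_1}$.

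The group $T(\OO)\times G(\OO)$ normalizes $\Delta$, so it acts holomorphically on $X$. Take for $\pi$ the projection to the first factor $Y$.
\end{pf}

If one takes $W=\Q$, $T=\mathbb G_m$, $U$ trivial, and the half-line $\R_+$ in place of $\Omega$, this is the construction of \cite{Inoue,OT}.

\subsection{The quadric as a factor}
The set of matrices with $\det(a,b)\geq0$ has a boundary, and $\Phi$ acquires poles beyond it. To apply Theorem \ref{transfer} we need a linear action with covariants $a,b$ whose determinant is a square. The unipotent group makes this possible.

Let $W=\Q^8$ have coordinates $(\xi,m,u,v,n_1,n_2)$, where $\xi,m\in\Q^2$. The group $G=SL(2)$ acts in the standard way on $\xi$ and $m$, and trivially on the rest. An element $(c,c')$ of $U=\mathbb G_a^2$ fixes $\xi,u,v$ and acts by
\[
m\mapsto m+c\xi,\qquad n_1\mapsto n_1+c'v,\qquad n_2\mapsto n_2-c'u-cv.
\]
An element $(\alpha,\beta,\mu)$ of $T=\mathbb G_m^3$ multiplies each coordinate by the factor shown below. It normalizes $U$, and the last two columns give its action on $U$ by conjugation.
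\begin{equation}\label{weights}
\begin{array}{cccccc|cc}
\xi&m&u&v&n_1&n_2&c&c'\\ \hline
\alpha&\mu&\beta&\alpha\beta&\alpha\beta\mu&\beta\mu&\mu/\alpha&\mu
\end{array}
\end{equation}
Define
\[
s=\det(\xi,m),\qquad a=u^2s\,\xi,\qquad b=v^2m+(un_1+vn_2)\,\xi,\qquad t=uvs.
\]
All four are $U$-invariant. The group $G$ fixes $s,t$ and acts in the standard way on $a,b$. The torus multiplies $s$ by $\alpha\mu$, and multiplies each of $a,b,t$ by $\alpha^2\beta^2\mu$. Moreover
\[
\det(\xi,b)=v^2s,\qquad\det(a,b)=t^2.
\]
Let $\Omega\subset W(\R)$ be the set where $\xi\neq0$, $(u,v)\neq0$ and $(b,s)\neq0$. Let $\Omega_0\subset\Omega$ be the set where $t\neq0$.

\begin{lem}\label{model}
The set $\Omega$ is connected and defines a linear quotient $Y$. The formula $[a,b,t]$ gives a real analytic surjection $\psi:Y\to\mathcal C$ which is $G(\R)$-equivariant and $T(\R)$-invariant. The group $(U\rtimes T)(\R)\times G(\R)$ acts simply transitively on $\Omega_0$.
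\end{lem}
\begin{pf}
Fix $\xi\neq0$ and $(u,v)\neq0$. The linear map $(m,n_1,n_2)\mapsto(b,s)$ has as image the plane $\det(\xi,b)=v^2s$. Its kernel has the basis $(\xi,0,-v)$, $(0,v,-u)$, and these are the vectors by which $U$ translates. So $\Omega$ is a principal $U(\R)$-bundle over
\[
\{(\xi,u,v,b,s):\ \xi\neq0,\ (u,v)\neq0,\ (b,s)\neq0,\ \det(\xi,b)=v^2s\}.
\]
Each $T^+$-orbit in this space has exactly one point with
\[
|\xi|^2=u^2+v^2=|b|^2+s^2=1.
\]
Indeed, the three equations determine $\alpha$, $\beta$, $\mu$ in succession, as analytic functions. Hence $U(\R)\rtimes T^+$ acts freely and properly on $\Omega$, and the quotient $Y$ is a circle bundle over a torus. In particular $Y$ is compact and $\Omega$ is connected.

If $b=0$ at a point of $\Omega$, then $s\neq0$, so $v=0$, so $u\neq0$, and so $a\neq0$. Thus $\psi$ is well defined, and it has the stated invariance properties. A point $[a,b,t]\in\mathcal C$ with $t\neq0$ is the image of $(\xi,u,v,b,s)=(a,1,t,b,1)$. These points are dense and $Y$ is compact, so $\psi$ is onto.

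Finally, $T(\R)$ acts simply transitively on the values of $(u,v,s)\in(\R^*)^3$, and $U\times G$ preserves these values. On the set $u=v=s=1$, the group $U(\R)$ acts simply transitively on the values of $(n_1,n_2)$. The group $G(\R)$ fixes $(n_1,n_2)$ and acts simply transitively on the values of $(\xi,m)$.
\end{pf}

\begin{coro}\label{first}
Let $\Gamma\subset SL(2,\R)$ be a torsion-free cocompact lattice whose matrix entries are algebraic integers. Then there is a holomorphic foliated bundle over $\Gamma\backslash\HH$ which is not holomorphically simple. It maps real analytically onto the foliated bundle with fiber $\mathcal C$, sending leaves to leaves.
\end{coro}
\begin{pf}
Let $K\subset\R$ be generated by the entries of $\Gamma$ and by $\sqrt[3]2$, with $\sigma_1$ the inclusion. Then $r_2\geq1$ and $\Gamma\subset G(\OO)$. Apply Theorem \ref{transfer} to the linear quotient of Lemma \ref{model}. The map $\psi\circ\pi:X\to\mathcal C$ is equivariant and onto. The function $\Phi(z,\psi(\pi(x)))$ is leafwise holomorphic and not leafwise constant.
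\end{pf}

Such lattices exist. The matrices
\[
\begin{pmatrix}x_0+x_1\sqrt2&x_2+x_3\sqrt2\\ 3(x_2-x_3\sqrt2)&x_0-x_1\sqrt2\end{pmatrix},\qquad x_i\in\mathbb Z,
\]
of determinant one form a cocompact lattice, because the quaternion algebra $(2,3)_\Q$ is a division algebra \cite[Chapter 5]{Katok}. We fix a torsion-free subgroup $\Gamma_0$ of finite index in it.

\section{Holomorphically nonsimple foliations}
\subsection{An ergodic holomorphic example}
\begin{theor}\label{main}
There is a holomorphic foliated bundle $(M,\F)$ over a compact Riemann surface, with $\dim_\C M=47$, and a function $f:M\to\overline\D$, such that:
\begin{enumerate}
\item $\F$ is ergodic;
\item $f$ is real analytic and leafwise holomorphic;
\item $f$ maps every leaf in an open dense saturated set of full measure onto $\D$. On each remaining leaf it is a constant of modulus one.
\end{enumerate}
\end{theor}

By Corollary \ref{kahler}, $M$ is not K\"ahler. To prove the theorem we enlarge $\Gamma_0$ to a group that acts ergodically on the fiber, and then construct a base with this group as monodromy.

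Let $\theta=2^{1/8}$ and $K=\Q(\theta)$. Then $r_1=2$ and $r_2=3$, with $\sigma_1(\theta)=\theta$ and $\sigma_2(\theta)=-\theta$. Write $\sigma=(\sigma_1,\sigma_2)$. Let $X$ be the manifold given by Theorem \ref{transfer} and Lemma \ref{model}. Its dimension is $2\cdot8+3\cdot10=46$.

Let $\Gamma'\subset SL(2,\OO)$ be generated by $\Gamma_0$ and the elementary matrices with entries in $\OO$. Put
\[
\Gamma=T(\OO)\times\Gamma',\qquad B=(T(\R)\times G(\R))^2.
\]
The group $\Gamma$ is finitely generated and acts holomorphically on $X$.

\begin{lem}\label{dense}
The group $\sigma(\OO^*)$ is dense in $(\R^*)^2$, and $\sigma(\Gamma)$ is dense in $B$.
\end{lem}
\begin{pf}
The units of $K$ have rank $4$. The embeddings $\sigma_1,\sigma_2$ agree exactly on $K'=\Q(\theta^2)$, whose units have rank $2$. Consider the homomorphism $\varepsilon\mapsto(\log|\sigma_1\varepsilon|,\log|\sigma_2\varepsilon|)$ from $\OO^*$ to $\R^2$.

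It sends the units of $K'$ to a subgroup of rank $2$ of the diagonal, which is therefore dense in the diagonal. The difference of the two coordinates vanishes only if $\varepsilon^2\in K'$, so its values also form a group of rank $2$, dense in $\R$. Hence the image is dense in $\R^2$. Squares of units are then dense in $(\R_+)^2$, and the units $-1$ and $\theta-1$ supply all the signs.

Since $\sigma(\OO)$ is dense in $\R^2$, the elementary matrices generate a dense subgroup of $SL(2,\R)^2$. The second statement follows.
\end{pf}

\begin{lem}\label{ergodic}
The action of $\Gamma$ on $X$ is ergodic.
\end{lem}
\begin{pf}
Write $L=R(K_\infty)$ and $L_0=R(\OO)$. Choose $y_0\in\Omega_0$ and let $x_0=(iy_0,iy_0,e,e,e)\in\widetilde X$. Let $B$ act on the two real factors of $\widetilde X$. By Lemma \ref{model}, the map $(\ell,h)\mapsto\ell hx_0$ is a diffeomorphism from $L\times B$ onto an open subset of full measure. In these coordinates, the indicator function of a $\Gamma$-invariant Borel subset of $X$ becomes a function $\varphi$ on $(L_0\backslash L)\times B$ with
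\begin{equation}\label{inv}
\varphi(\gamma\ell\gamma^{-1},\sigma(\gamma)h)=\varphi(\ell,h)\qquad(\gamma\in\Gamma).
\end{equation}
We show that $\varphi$ does not depend on $\ell$, using Mautner's argument \cite{Mautner}.

By Lemma \ref{dense} there are distinct units $\varepsilon_j$ with $\sigma(\varepsilon_j)\to(1,1)$. Their logarithmic embeddings leave every compact set, and their norms are $\pm1$. So, after extraction, $\tau(\varepsilon_j)\to0$ for some nonreal embedding $\tau$. Put $\lambda_j=(\varepsilon_j,\varepsilon_j,\varepsilon_j^2)\in T(\OO)$. For this element, every entry in (\ref{weights}) is a positive power of $\varepsilon_j$. Let $L_\tau\cong R(\C)$ be the direct factor of $L$ corresponding to $\tau$. Then
\[
\sigma(\lambda_j)\to e\ \text{ in }B,\qquad\lambda_jk\lambda_j^{-1}\to e\ \text{ for every }k\in L_\tau.
\]

For $k\in L$ define
\[
d_k(h)=\int_{L_0\backslash L}|\varphi(\ell k,h)-\varphi(\ell,h)|\,d\ell.
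\]
For each $h$, this tends to zero as $k\to e$. Conjugation by $\lambda_j$ preserves $L_0$ and the invariant probability measure on $L_0\backslash L$. So (\ref{inv}) gives
\[
d_k(\sigma(\lambda_j)^{-1}h)=d_{\lambda_jk\lambda_j^{-1}}(h).
\]
If $k\in L_\tau$, the right side tends to zero pointwise and boundedly, while the left side tends to $d_k$ in $L^1_{\rm loc}(B)$. Hence $d_k=0$ almost everywhere.

Thus $\varphi$ is essentially independent of the factor $L_\tau$. The elements of $L$ whose left translation preserves $\varphi$ almost everywhere form a closed subgroup, and this subgroup contains $L_\tau$ and $L_0$. In the coordinates (\ref{weights}) we have $L=K_\infty^{10}$ and $L_0=\OO^{10}$, so $L_\tau L_0$ is dense in $L$. Therefore $\varphi$ is a function of $h$ alone. It is invariant under the dense subgroup $\sigma(\Gamma)$ of $B$, so it is constant almost everywhere.
\end{pf}

Define $\varrho:\Gamma\to PSL(2,\R)$ to be trivial on $T(\OO)$ and to be given by $\sigma_1$ on $\Gamma'$. The base is obtained by the familiar slit construction for branched hyperbolic structures.

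\begin{lem}\label{base}
The group $\Gamma$ acts holomorphically, freely, properly discontinuously and cocompactly on a connected Riemann surface $\Sh$ which admits a $\varrho$-equivariant holomorphic surjection $D:\Sh\to\HH$.
\end{lem}
\begin{pf}
Let $\Sh_0$ be the quotient of $\Gamma\times\HH$ by the relations $[\gamma\gamma_0,z]=[\gamma,\varrho(\gamma_0)z]$ for $\gamma_0\in\Gamma_0$. It is a disjoint union of copies of $\HH$ indexed by $\Gamma/\Gamma_0$. The group $\Gamma$ acts on it freely and properly discontinuously, with compact quotient $S_0=\Gamma_0\backslash\HH$. The map $D[\gamma,z]=\varrho(\gamma)z$ is equivariant.

The subgroup $\varrho^{-1}(\varrho(\Gamma_0))$ is proper, so $\Gamma$ has generators $\gamma_1,\dots,\gamma_r$ lying outside it. For generic $z_1,\dots,z_r\in\HH$, the $2r$ points $z_j$ and $\varrho(\gamma_j)z_j$ have distinct images in $S_0$. Choose geodesic segments $e_j$ through $z_j$, so short that the arcs $e_j$ and $\varrho(\gamma_j)e_j$ project to $2r$ disjoint embedded arcs.

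For each $\gamma\in\Gamma$ and each $j$, the arcs $[\gamma\gamma_j,e_j]$ and $[\gamma,\varrho(\gamma_j)e_j]$ in $\Sh_0$ have the same image under $D$. Cut along both and reglue crosswise, identifying points with the same image. The arcs form a disjoint, locally finite family which $\Gamma$ permutes freely. We therefore obtain a surface $\Sh$ on which $\Gamma$ acts freely, properly discontinuously and cocompactly.

The map $D$ on $\Sh$ is a local homeomorphism, except for simple branch points at the ends of the slits. It induces a $\Gamma$-invariant complex structure. Each slit copy of $\HH$ is still connected, and the copies $\gamma\Gamma_0$ and $\gamma\gamma_j\Gamma_0$ are now joined. Since the $\gamma_j$ generate $\Gamma$, the surface $\Sh$ is connected.
\end{pf}

{\it Proof of Theorem \ref{main}.} Let $M=\Gamma\backslash(\Sh\times X)$. The foliation is ergodic by Lemma \ref{ergodic}. The real analytic function
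\[
f(z,x)=\Phi\big(D(z),\psi(\pi(x))\big)
\]
is holomorphic in $z$. It satisfies (\ref{equiv}), because $\Phi$ is $SL(2,\R)$-invariant and $\psi$ is $T(\R)$-invariant. If the coordinate $t$ of $\psi(\pi(x))$ is nonzero, then $f(\cdot,x)$ maps $\Sh$ onto $\D$. Otherwise it is a constant of modulus one. The second case occurs on a proper real analytic subset of the connected manifold $X$. \hfill$\square$\\

The codimension can be lowered by enlarging the leaves. The fibers of the projection of $\widetilde X$ to its first factor are permuted by $P(K_\infty)$, and $f$ is constant along them. Together with $\F$ they span a transversely affine holomorphic foliation of $M$ of complex codimension $8$. It is again ergodic and not holomorphically simple.

\subsection{An example in codimension two}
Foliations of real codimension one are holomorphically simple \cite[Theorem 1.15]{FZ1}, and the example with fiber $\mathcal C$ has codimension three. We close this gap in the topological category.

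\begin{theor}
Over every compact Riemann surface of genus at least two there is a topological foliated bundle, with fiber the $2$-torus, which is not holomorphically simple.
\end{theor}
\begin{pf}
Write the surface as $\Gamma\backslash\D$. Let $V$ be the set of functions
\[
g(z)=\lambda\,\frac{z-w}{1-\bar wz},\qquad|\lambda|=1,\quad|w|\leq1,
\]
with the topology of locally uniform convergence on $\D$. It consists of the automorphisms of $\D$ and the constants of modulus one. It is compact, and $\Gamma$ acts on it by $g\mapsto g\circ\gamma^{-1}$.

Let $\zeta:V\to\D\cup\{\infty\}$ send an automorphism to its zero, and a constant to the point at infinity of the one-point compactification. This map is continuous and equivariant. It is a principal circle bundle for multiplication by $\lambda$. Indeed, $\lambda=1$ defines a section over $\D$, and $g(0)>0$ defines a section over the complement of $0$.

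Let $\mathcal A$ be the axis of a hyperbolic element of $\Gamma$, oriented towards one of its endpoints $\xi$. The axis and $\xi$ have the same cyclic stabilizer. Following Denjoy, replace each point $\gamma\xi$ of $\partial\D$ by a closed interval whose interior is a copy of the oriented line $\gamma\mathcal A$. The result is a circle $C$ on which $\Gamma$ acts by homeomorphisms.

Define $j:C\to\D\cup\{\infty\}$ by sending each inserted open interval to its line $\gamma\mathcal A$, and every other point to $\infty$. The lines are properly embedded, and only finitely many of them meet a given compact set. So $j$ is continuous. It is also equivariant.

The space $X=\{(c,g)\in C\times V:j(c)=\zeta(g)\}$ is a principal circle bundle over a circle, hence a torus. The group $\Gamma$ acts on it diagonally. The function $f(z,(c,g))=g(z)$ is leafwise holomorphic, and it is nonconstant in $z$ whenever $j(c)\neq\infty$.
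\end{pf}

We do not know whether an example of real codimension two can be made smooth.

\end{document}
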